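\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\numberwithin{equation}{section}
\title[A ping-pong proof of strong asymptotic freeness]{A ping-pong proof of the strong asymptotic freeness of Haar and deterministic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\def\eps{\varepsilon}
\def\Tr{\mathrm{Tr}}
\def\MN{\mathrm{M}_N(\mathbb C)}
\def\CN{\mathbb C^N}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cO{\mathcal O}
\def\bU{\mathbf U}
\def\bY{\mathbf Y}
\def\bu{\mathbf u}
\def\by{\mathbf y}

\begin{document}

\begin{abstract}
Collins and Male proved that a strongly convergent family of matrices still converges strongly after independent unitary Haar matrices are adjoined to it. We give a short, self-contained proof of their theorem. The Haar matrices act by multiplication on vector-valued polynomials in their entries. On polynomials of low degree, certain first order differential operators behave like the projections of a ping-pong table, and this forces the norm bounds of the reduced free product. The proof needs no Gaussian matrices, linearization, resolvents, Weingarten calculus or concentration of measure, and it does not assume Voiculescu's asymptotic freeness theorem.

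\emph{Nous donnons une preuve courte et autonome du th\'eor\`eme de libert\'e asymptotique forte de Collins et Male. Elle repose sur des op\'erateurs diff\'erentiels du premier ordre qui, sur les polyn\^omes de bas degr\'e, v\'erifient approximativement des relations de ping-pong.}
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\noindent Throughout, $\MN$ carries the operator norm and the normalized trace $\tau_N=\frac1N\Tr$. Its matrix units are $E_{ij}$, and $(e_i)$ is the standard basis of $\CN$. A unitary Haar matrix is a random element of the unitary group $\mathcal U(N)$ whose law is translation invariant. By a polynomial $P$ we mean a non commutative polynomial in some indeterminates and their adjoints. We use the following vocabulary of free probability (see \cite{NS}).

\begin{Def}~
\begin{enumerate}
\item A {\bf $\mathcal C^*$-probability space} $(\cA,\tau)$ is here a unital $\mathcal C^*$-algebra with a faithful tracial state. An element $a$ is {\bf centered} if $\tau[a]=0$. A unitary $u$ is a {\bf Haar unitary} if $u^n$ is centered for all $n\neq0$.
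\item Unital $*$-subalgebras of $\cA$ are {\bf free} if a product of centered elements of these subalgebras is centered whenever neighboring factors come from different subalgebras. Families of elements are free if the unital $*$-algebras they generate are.
\item Tuples $\mathbf A_N$ of $N\times N$ matrices {\bf converge strongly} to a tuple $\mathbf a$ of $\cA$ if, for every polynomial $P$,
$$\tau_N[P(\mathbf A_N)]\to\tau[P(\mathbf a)]\qquad\text{and}\qquad\|P(\mathbf A_N)\|\to\|P(\mathbf a)\|.$$
\end{enumerate}
\end{Def}

\noindent Haagerup and Thorbj\o rnsen \cite{HT} discovered that independent GUE matrices converge strongly. Male \cite{MAL} showed that any independent strongly convergent family can be added to them. Collins and Male then obtained the unitary counterpart, which is the subject of this paper.

\begin{Th}[\cite{CM} The strong asymptotic freeness of $\bU_N,\bY_N$]\label{MainTh}~\\
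For each $N\geq1$, let
\begin{itemize}
\item $\bU_N$ be a $p$-tuple of independent $N\times N$ unitary Haar matrices,
\item $\bY_N$ be a $q$-tuple of $N\times N$ random matrices, independent of $\bU_N$.
\end{itemize}
In a $\mathcal C^*$-probability space $(\cA,\tau)$, let
\begin{itemize}
\item $\bu$ be a $p$-tuple of free Haar unitaries,
\item $\by$ be a $q$-tuple which is free from $\bu$.
\end{itemize}
If $\bY_N$ converges strongly to $\by$ almost surely, then $(\bU_N,\bY_N)$ converges strongly to $(\bu,\by)$ almost surely.
\end{Th}

\noindent The argument of \cite{CM} is a coupling that reduces this statement to the theorem of \cite{MAL}. That theorem rests on linearization, estimates of matrix-valued Stieltjes transforms, concentration of measure, and a result of Shlyakhtenko on norms in free products. The Gaussian estimates can now be replaced by the interpolation method of Bandeira, Boedihardjo and van Handel \cite{BBH}. Parraud \cite{PAR} works directly with Haar matrices, by free stochastic calculus. In the absence of $\bY_N$, one can also use non-backtracking operators \cite{BC} or the polynomial method \cite{CGH,MS}, both of which draw on Weingarten calculus, or large deviations \cite{AUS}.

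\medskip
\noindent The proof below uses none of these tools. We let a Haar matrix $U$ and a constant matrix $Y$ act by multiplication on functions $f:\mathcal U(N)\to\CN$. We then introduce the operator
$$J=\frac1N\sum_{i,j}E_{ji}\otimes D(E_{ij}),$$
where $D(X)$ is the derivative along $U\mapsto e^{tX}U$, and the operator $J'$ defined in the same way from $U^*$. The Leibniz rule gives $U^*JU=1-J'$. A short tensor computation gives, in operator norm on polynomials of degree $o(\sqrt N)$,
$$JYJ\approx\tau_N[Y]\,J,\qquad J'YJ'\approx\tau_N[Y]\,J',\qquad JYJ'\approx0.$$
In the limit, $J$ and $J'$ become mutually orthogonal projections, and $U$ carries the complement of the second onto the first, as in the ping-pong lemma. These relations alone imply that polynomials in $U$ and $Y$ have norm at most their norm in the reduced free product. The restriction on the degree costs nothing, since moments of order much larger than $\log N$ already determine the norm of an $N\times N$ matrix. Apart from textbook facts on $\mathcal C^*$-algebras, including the existence of reduced free products, we quote only Markov's inequality and the Borel--Cantelli lemma.

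\medskip
\noindent Two recent works are closest to this approach. Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKN} bound the norm of a Gaussian matrix series by restricting its multiplication operator to polynomials of low degree. Shlyakhtenko \cite{SHL} proves strong convergence of matrices with $q$-Gaussian entries, $|q|<1$, by verifying Cuntz relations in an ultraproduct; see also \cite{CC,GK} and the appendix of \cite{MAL}. Both start from the creation operators of a Fock space. In quantum information, Ma and Huang \cite{MH} simulate few applications of a Haar unitary by operators of creation and annihilation type. The operator $J$ is classical too: it is a split Casimir operator, acting on tensors as a Jucys--Murphy element. What we believe to be new is its use as a ping-pong projection, and the resulting proof of Theorem \ref{MainTh}.

The operator algebraic part adapts known ideas, which we prove in the form we need. Without $\by$, the ping-pong relations are the Toeplitz version of the Cuntz--Krieger relations for the boundary of a free group \cite{SPI}. We split a reduced word as in Haagerup's inequality \cite{HAA} and its extension by Ricard and Xu \cite{RX}. We organize the terms with a unitary form of Voiculescu's free difference quotient \cite{VOI1}, and remove a polynomial loss by taking powers, as Pisier does in \cite{PIS}. Traces are recovered from norms by Powers' averaging \cite{POW}, a known device (compare \cite[Section 2]{VH}).

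\medskip
\noindent The same proof covers the other two classical groups, which \cite{CM} treats without the matrices $\bY_N$ (for $\mathrm{SO}(N)$ with deterministic matrices, see \cite[Proposition D.3]{ZJVM}).

\begin{Th}[The orthogonal and symplectic cases]\label{ThOSp}~\\
Theorem \ref{MainTh} also holds when $\bU_N$ consists of independent Haar matrices of the orthogonal group or, for even $N$, of the compact symplectic subgroup of $\mathcal U(N)$.
\end{Th}

\noindent Section \ref{sec:app} records a consequence for spectra. Theorem \ref{MainTh} is proved in Section \ref{sec:proof}, with one classical inequality postponed to the appendix. Sections \ref{sec:OSp} and \ref{sec:cor} contain the few additional lines needed for Theorem \ref{ThOSp} and Corollary \ref{CorSpec}.

\section{Application: the spectrum of Hermitian polynomials}\label{sec:app}

\noindent It is well known that strong convergence excludes outlying eigenvalues. Our argument also bounds the probability of an outlier directly. The rate is not optimal, and could be improved by concentration of measure.

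\begin{Cor}\label{CorSpec}
In the setting of Theorem \ref{MainTh}, assume that $\bY_N$ is deterministic and converges strongly to $\by$. Let $P$ be a self-adjoint polynomial and let $\eps>0$. There is $c>0$ such that, for large $N$, the inclusion
$$\mathrm{Sp}\,P(\bU_N,\bY_N)\subset\mathrm{Sp}\,P(\bu,\by)+(-\eps,\eps)$$
holds with probability at least $1-\exp(-cN^{1/3})$.
\end{Cor}

\section{Proof of Theorem \ref{MainTh}}\label{sec:proof}

\noindent Step 1 establishes approximate ping-pong relations in dimension $N$. It is the only place where the law of $\bU_N$ matters. Step 2 shows that the exact relations imply the free product norm bound. Step 3 passes to the limit and concludes by the moment method.

We put $I=\{\pm1,\dots,\pm p\}$, and index any $p$-tuple of unitaries together with its adjoints by $I$, through the convention $u_{-\alpha}=u_\alpha^*$.

\subsection{Preliminaries}

\noindent Since $\tau$ is faithful, a unital $*$-subalgebra of $\cA$ acts isometrically, by left multiplication, on its completion for the norm $\|a\|_2=\tau[a^*a]^{1/2}$. Moreover $\|a\|=\lim_k\tau[(a^*a)^k]^{1/2k}$. We also use the bound for the product of a row and a column of operators,
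\begin{equation}\label{RowCol}
\Big\|\sum_k a_kb_k\Big\|\leq\Big\|\sum_k a_ka_k^*\Big\|^{1/2}\Big\|\sum_k b_k^*b_k\Big\|^{1/2}.
\end{equation}

Let $\cB\subset\cF$ be the unital $*$-algebras, not completed, generated by $\by$ and by $(\bu,\by)$. A \emph{word} of length $n\geq0$ is an expression
\begin{equation}\label{Word}
b_0u_{\alpha_1}b_1\cdots u_{\alpha_n}b_n,\qquad b_k\in\cB,\quad\alpha_k\in I.
\end{equation}
We write $\cF_n$ for the span of the words of length at most $n$. The word \eqref{Word} is \emph{reduced} if $\tau[b_k]=0$ whenever $0<k<n$ and $\alpha_{k+1}=-\alpha_k$. A reduced word of positive length is centered. Indeed, after splitting each $b_k$ into a scalar and a centered element, every term is centered by freeness.

By the Gram--Schmidt process, $\cB$ has a linear basis $\cO$ which contains $1$ and is orthonormal for $\|\cdot\|_2$. Let $W_n$ be the set of reduced words \eqref{Word} with $b_0,\dots,b_{n-1}\in\cO$ and $b_n=1$, and let $W=\bigcup_{n\geq0}W_n$. Thus $W_0=\{1\}$.

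\begin{Lem}[The expansion in reduced words]\label{LemExp}~\\
Every $z\in\cF$ is in a unique way a finite sum $z=\sum_{w\in W}wz_w$ with $z_w\in\cB$. If $z\in\cF_n$, only words of length at most $n$ occur. Furthermore,
\begin{equation}\label{Column}
\Big\|\sum_wz_w^*z_w\Big\|\leq\|z\|^2.
\end{equation}
\end{Lem}

\begin{proof}
In \eqref{Word}, expand $b_0,\dots,b_{n-1}$ in the basis $\cO$. A resulting word that is not reduced contains some $u_\alpha1u_{-\alpha}$ and can be shortened. Existence follows by induction on $n$.

We claim that for $w,w'\in W$, the element $w^*w'-\delta_{ww'}$ is a sum of reduced words of positive length. This is clear if $w$ or $w'$ has length $0$. Otherwise write $w=bu_\alpha w_1$ and $w'=b'u_\beta w_1'$. Then
$$w^*w'-\delta_{\alpha\beta}\delta_{bb'}\,w_1^*w_1'=w_1^*u_{-\alpha}\big(b^*b'-\delta_{\alpha\beta}\delta_{bb'}\big)u_\beta w_1'$$
is reduced, and the claim follows by induction. Hence, for any expansion of $z$ and any $b\in\cB$,
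$$\tau\Big[b^*\Big(\sum_wz_w^*z_w\Big)b\Big]=\|zb\|_2^2\leq\|z\|^2\|b\|_2^2.$$
This proves \eqref{Column}, and the case $z=0$ gives uniqueness.
\end{proof}

\noindent The existence part used only the operations of $\cB$ and the relations $u_\alpha u_{-\alpha}=1$. By uniqueness, $\cF$ is therefore the algebra generated by $\cB$ and the $u_\alpha$ subject to these relations alone. So homomorphisms and derivations on $\cF$ can be defined on generators.

\subsection{Step 1: from the Haar measure to approximate ping-pong}

\noindent Fix $N$, and regard $U_1,\dots,U_p$ as the coordinates on $\mathcal U(N)^p$, with its Haar probability measure. Let $\mathcal P_m$ be the span of the products of at most $m$ entries of the matrices $U_\alpha$, $\alpha\in I$. Set
$$H_{N,m}=\CN\otimes\mathcal P_m\ \subset\ L^2\big(\mathcal U(N)^p;\CN\big).$$
Matrices act on this $L^2$ space by pointwise multiplication. A constant matrix preserves $H_{N,m}$, and $U_\alpha$ is a unitary operator mapping $H_{N,m}$ into $H_{N,m+1}$.

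For $X^*=-X$, let $D_\alpha(X)$ be the derivative at $t=0$ along the flow that replaces $U_\alpha$ by $e^{tX}U_\alpha$, hence $U_{-\alpha}$ by $U_{-\alpha}e^{-tX}$, and fixes the other matrices. Extend $D_\alpha$ to all $X\in\MN$ by complex linearity. Then $D_\alpha(X)$ is a derivation which preserves $\mathcal P_m$, and entrywise
\begin{equation}\label{Deriv}
D_\alpha(X)U_\alpha=XU_\alpha,\qquad D_\alpha(X)U_{-\alpha}=-U_{-\alpha}X,\qquad D_\alpha(X)U_\beta=0\quad(\beta\neq\pm\alpha).
\end{equation}
The flows preserve the Haar measure, so $D_\alpha(X)^*=D_\alpha(X^*)$ on $\mathcal P_m$. It follows that
$$J_\alpha=\frac1N\sum_{i,j=1}^NE_{ji}\otimes D_\alpha(E_{ij})$$
is a self-adjoint operator on each $H_{N,m}$.

\begin{Lem}[The approximate ping-pong relations]\label{LemApprox}~\\
For all $\alpha,\beta\in I$, $Y\in\MN$ and $m\geq0$, one has on $H_{N,m}$
\begin{gather}
J_\alpha U_\alpha+U_\alpha J_{-\alpha}=U_\alpha,\label{A1}\\
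\big\|J_\alpha YJ_\beta-\delta_{\alpha\beta}\,\tau_N[Y]\,J_\alpha\big\|\leq\frac{2m^2}N\|Y\|.\label{A2}
\end{gather}
\end{Lem}

\begin{proof}
Write $U=U_\alpha$, and let $\varphi\in\mathcal P_m$ and $\xi\in\CN$. We have $J_\alpha(\varphi\xi)=\frac1N(\nabla_\alpha\varphi)\xi$, where the matrix $\nabla_\alpha\varphi$ is defined by $\Tr(X\nabla_\alpha\varphi)=D_\alpha(X)\varphi$ for all $X$. Since $e^{tX}U=Ue^{tU^*XU}$, at each point we have $D_\alpha(X)\varphi=-D_{-\alpha}(U^*XU)\varphi$. In other words, $(\nabla_\alpha\varphi)U=-U\nabla_{-\alpha}\varphi$. The Leibniz rule now gives \eqref{A1}:
$$J_\alpha(\varphi\,U\xi)=\frac1N(\nabla_\alpha\varphi)U\xi+\frac\varphi N\sum_{i,j}E_{ji}E_{ij}U\xi=-UJ_{-\alpha}(\varphi\xi)+\varphi\,U\xi.$$

For \eqref{A2} we pass to tensors. Give the space
$$K=\bigoplus_{n=0}^m\ \bigoplus_{\gamma\in I^n}\CN\otimes(\CN\otimes\CN)^{\otimes n}$$
its standard inner product. Define a surjection $\Phi:K\to H_{N,m}$, on the summand $\gamma$, by
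$$\xi\otimes(e_{i_1}\otimes e_{j_1})\otimes\dots\otimes(e_{i_n}\otimes e_{j_n})\ \longmapsto\ (U_{\gamma_1})_{i_1j_1}\cdots(U_{\gamma_n})_{i_nj_n}\,\xi.$$
We call the tensor factors \emph{legs}, and write $X^{(\ell)}$ for a matrix $X$ acting on the leg $\ell$. The leg of $\xi$ is numbered $0$, and $Y$ acts on $K$ as $Y^{(0)}$. The leg of $e_{i_k}$ is a \emph{row leg} with label $\gamma_k$. The leg of $e_{j_k}$ is a \emph{column leg} with label $-\gamma_k$. In each summand, at most $m$ legs carry a given label.

By \eqref{Deriv}, $D_\alpha(E_{ij})$ acts as $E_{ji}$ on a row leg with label $\alpha$, and as $-E_{ij}$ on a column leg with label $\alpha$. Hence $J_\alpha\Phi=\Phi\tilde J_\alpha$, where on each summand $\tilde J_\alpha$ is the sum, over the legs $\ell$ with label $\alpha$, of the self-adjoint operators
$$T_\ell=\frac1N\sum_{i,j}E_{ji}^{(0)}E_{ji}^{(\ell)}\quad\text{(row leg)},\qquad T_\ell=-\frac1N\sum_{i,j}E_{ji}^{(0)}E_{ij}^{(\ell)}\quad\text{(column leg)}.$$
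We claim that, for any two labelled legs,
\begin{equation}\label{TwoLegs}
\big\|T_\ell YT_{\ell'}-\delta_{\ell\ell'}\,\tau_N[Y]\,T_\ell\big\|\leq\frac2N\|Y\|.
\end{equation}
For a row leg, $T_\ell$ is the projection onto the unit vector $N^{-1/2}\sum_ie_i\otimes e_i$ in the legs $0,\ell$. For a column leg, $-NT_\ell$ exchanges the legs $0$ and $\ell$, so $\|T_\ell\|=1/N$. This proves \eqref{TwoLegs} if $\ell$ or $\ell'$ is a column leg. For a row leg $\ell$, the description as a projection gives $T_\ell YT_\ell=\tau_N[Y]T_\ell$ for every $Y$. For distinct row legs, this identity for $\ell'$ yields
$$(T_\ell YT_{\ell'})^*(T_\ell YT_{\ell'})=\frac1N\sum_{i,j}\tau_N[Y^*E_{ji}Y]\,E_{ji}^{(\ell)}\,T_{\ell'}=\frac1{N^2}\big((YY^*)^{\mathsf T}\big)^{(\ell)}\,T_{\ell'},$$
so that $\|T_\ell YT_{\ell'}\|\leq\|Y\|/N$. The claim is proved.

Let $R$ be the operator in \eqref{A2}, and let $\tilde R$ be its analogue on $K$. Summing \eqref{TwoLegs} over at most $m^2$ pairs of legs gives $\|\tilde R\|\leq2m^2\|Y\|/N$. As the $J_\alpha$ and the $\tilde J_\alpha$ are self-adjoint, we have both $R\Phi=\Phi\tilde R$ and $R^*\Phi=\Phi\tilde R^*$. Since $\Phi$ is onto and $K$ has finite dimension, every eigenvalue of $R^*R$ is an eigenvalue of $\tilde R^*\tilde R$. Therefore $\|R\|\leq\|\tilde R\|$.
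\end{proof}

\noindent The last paragraph is the reason why no Haar integral has to be computed: $\Phi$ is not an isometry, but it need not be one for eigenvalues to be compared.

\subsection{Step 2: from exact ping-pong to the free product norm}

\begin{Lem}[The norm bound under ping-pong relations]\label{LemPP}~\\
Let $\pi$ be a unital $*$-representation of $\cB$ on a Hilbert space $H$, with $\|\pi(b)\|\leq\|b\|$ for all $b$. Let $\mathbf v$ be a $p$-tuple of unitaries on $H$. Assume that there are bounded self-adjoint operators $\chi_\alpha$ such that, for all $\alpha,\beta\in I$ and $b\in\cB$,
\begin{gather}
\chi_\alpha v_\alpha+v_\alpha\chi_{-\alpha}=v_\alpha,\label{P1}\\
\chi_\alpha\pi(b)\chi_\beta=\delta_{\alpha\beta}\,\tau[b]\,\chi_\alpha.\label{P2}
\end{gather}
Then $\|P(\mathbf v,\pi(\by))\|\leq\|P(\bu,\by)\|$ for every polynomial $P$.
\end{Lem}

\begin{proof}
Extend $\pi$ to a $*$-representation of $\cF$ by $\pi(u_\alpha)=v_\alpha$. We must show that it is contractive. In products of operators on $H$ we write $b$ for $\pi(b)$.

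\smallskip
\noindent\emph{Splitting a reduced word.} Put $s_\alpha=\chi_\alpha v_\alpha$. Then $s_{-\alpha}^*=v_\alpha\chi_{-\alpha}$, and \eqref{P1} reads $v_\alpha=s_\alpha+s_{-\alpha}^*$. Let $z$ be a reduced word \eqref{Word}. By \eqref{P2}, we have $s_{-\alpha_k}^*b_ks_{\alpha_{k+1}}=0$ for $0<k<n$. So only $n+1$ terms survive in the expansion of $\pi(z)$:
\begin{equation}\label{Split}
\pi(z)=\sum_{k=0}^n\big(b_0s_{\alpha_1}\cdots b_{k-1}s_{\alpha_k}\big)\big(b_ks_{-\alpha_{k+1}}^*b_{k+1}\cdots s_{-\alpha_n}^*b_n\big).
\end{equation}

\smallskip
\noindent\emph{Bounding the two halves.} For $w\in W$, let $s_w$ be the operator obtained from $w$ by replacing each $u_\alpha$ by $s_\alpha$. Using Lemma \ref{LemExp}, define linear maps on $\cF$ by
$$S(z)=\sum_{w\in W}s_wz_w,\qquad S'(z)=S(z^*)^*,\qquad S_\alpha(z)=\sum_{w\in W\text{ ending in }u_\alpha}\tau[z_w]\,s_w.$$
By \eqref{P2}, the operators $(bs_\alpha)(bs_\alpha)^*=b\chi_\alpha b^*$, for $b\in\cO$ and $\alpha\in I$, are mutually orthogonal projections. By induction on $k$, every finite sum of the $s_ws_w^*$ over distinct $w\in W_k$ is then at most $1$. Apply \eqref{RowCol} to each length separately, and use \eqref{Column} together with $|\tau[z_w]|^2\leq\tau[z_w^*z_w]$. This gives
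\begin{equation}\label{Halves}
\|S(z)\|,\ \|S'(z)\|,\ \|S_\alpha(z)\|\ \leq\ (n+1)\|z\|\qquad\text{for } z\in\cF_n.
\end{equation}

\smallskip
\noindent\emph{A formula for $\pi$.} Let $\cF$ act on $\cF\otimes\cF$ by $a(z'\otimes z'')a'=az'\otimes z''a'$. Let $\partial_\alpha:\cF\to\cF\otimes\cF$ be the derivation which vanishes on $\cB$ and on the $u_\beta$ with $\beta\neq\pm\alpha$, and satisfies
$$\partial_\alpha u_\alpha=u_\alpha\otimes1,\qquad\partial_\alpha u_{-\alpha}=-1\otimes u_{-\alpha}.$$
These values respect the relations $u_\alpha u_{-\alpha}=u_{-\alpha}u_\alpha=1$. Define a linear map by $\Theta_\alpha(z'\otimes z'')=S_\alpha(z')S'(z'')$. We claim that
\begin{equation}\label{Formula}
\pi(z)=S'(z)+\sum_{\alpha\in I}\Theta_\alpha(\partial_\alpha z)\qquad\text{for all }z\in\cF.
\end{equation}
By linearity, we may take $z$ to be a reduced word \eqref{Word}. Expand $b_0,\dots,b_{n-1}$ in $\cO$, noting that a centered element has no component on $1$. We find, for any reduced word,
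$$S(z)=b_0s_{\alpha_1}\cdots b_{n-1}s_{\alpha_n}b_n,\qquad S_\alpha(z)=\mathbf 1_{\{n\geq1,\ \alpha_n=\alpha\}}\,\tau[b_n]\;b_0s_{\alpha_1}\cdots b_{n-1}s_{\alpha_n}.$$
In particular, $S'(z)$ is the term $k=0$ of \eqref{Split}. Now $\partial_\alpha z$ has one term for each $k\geq1$ with $\alpha_k=\pm\alpha$.
\begin{itemize}
\item If $\alpha_k=\alpha$, the term is $b_0u_{\alpha_1}\cdots u_{\alpha_k}\otimes b_k\cdots u_{\alpha_n}b_n$. Its image under $\Theta_\alpha$ is the $k$-th term of \eqref{Split}.
\item If $\alpha_k=-\alpha$, its left factor is $b_0u_{\alpha_1}\cdots u_{\alpha_{k-1}}b_{k-1}$. This is annihilated by $S_\alpha$, because $z$ is reduced: either $k=1$, or $\alpha_{k-1}\neq\alpha$, or $\tau[b_{k-1}]=0$.
\end{itemize}
Summing over $\alpha$ proves \eqref{Formula}.

\smallskip
\noindent\emph{Taking powers.} Let $x\in\cF_n$ be self-adjoint, and write $\partial_\alpha x$ as a finite sum $\sum_rx_{\alpha r}'\otimes x_{\alpha r}''$ with factors in $\cF_n$. Then
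$$\partial_\alpha(x^k)=\sum_{j=0}^{k-1}\sum_rx^jx_{\alpha r}'\otimes x_{\alpha r}''x^{k-1-j},$$
with all factors in $\cF_{kn}$. By \eqref{Formula} and \eqref{Halves},
$$\|\pi(x)\|^k=\|\pi(x^k)\|\leq(kn+1)\|x\|^k+k(kn+1)^2\|x\|^{k-1}\sum_{\alpha,r}\|x_{\alpha r}'\|\,\|x_{\alpha r}''\|.$$
Taking $k$-th roots and letting $k\to\infty$ gives $\|\pi(x)\|\leq\|x\|$. For an arbitrary $z\in\cF$, apply this to $x=z^*z$.
\end{proof}

\subsection{Step 3: from multiplication operators to random matrices}

\noindent Let $m_N=\lfloor N^{1/3}\rfloor$. For a polynomial $P$ and a $q$-tuple $\bY$ in $\MN$, set
$$\nu_N(P,\bY)=\max\big\{\|P(U_1,\dots,U_p,\bY)f\|_{L^2}\ :\ f\in H_{N,m_N},\ \|f\|_{L^2}=1\big\}.$$
This is a deterministic continuous function of $\bY$.

\begin{Lem}[The norm on polynomials of low degree]\label{LemLow}~\\
If a deterministic sequence $\bY_N$ converges strongly to $\by$, then for every polynomial $P$,
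$$\limsup_{N\to\infty}\nu_N(P,\bY_N)\leq\|P(\bu,\by)\|.$$
\end{Lem}

\begin{proof}
Choose a free ultrafilter $\omega$ along which $\nu_N(P,\bY_N)$ tends to its upper limit. Consider the sequences $(f_N)$, bounded in $L^2$, such that $f_N\in H_{N,m_N+c}$ for some $c$ depending on the sequence but not on $N$. Give them the semi-inner product $\lim_\omega\langle f_N,g_N\rangle$. Let $H$ be the Hilbert space obtained by separation and completion.

The operators $U_\alpha$, $J_\alpha$ and $Q(\bY_N)$, for $Q$ a polynomial, act on these sequences term by term.
\begin{itemize}
\item The $U_\alpha$ induce unitaries $v_\alpha$ on $H$, with $v_{-\alpha}=v_\alpha^*$.
\item The matrices $Q(\bY_N)$ induce an operator of norm at most $\lim_N\|Q(\bY_N)\|=\|Q(\by)\|$. It therefore depends only on $b=Q(\by)$, and we call it $\pi(b)$. Then $\pi$ is a contractive unital $*$-representation of $\cB$.
\item For every $c$ we have $(m_N+c)^2/N\to0$. By \eqref{A2} with $Y=1$, for large $N$ we have $\|J_\alpha^2-J_\alpha\|\leq2$ on $H_{N,m_N+c}$, hence $\|J_\alpha\|\leq2$ there. So $J_\alpha$ induces a bounded self-adjoint operator $\chi_\alpha$.
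\end{itemize}
Relation \eqref{A1} gives \eqref{P1}. Since $\tau_N[Q(\bY_N)]\to\tau[Q(\by)]$, the estimate \eqref{A2} gives \eqref{P2}. Let $f\in H$ be the unit vector defined by maximizers $f_N$ in the definition of $\nu_N(P,\bY_N)$. By Lemma \ref{LemPP},
\[
\lim_\omega\nu_N(P,\bY_N)=\|P(\mathbf v,\pi(\by))f\|\leq\|P(\bu,\by)\|.\qedhere
\]
\end{proof}

\noindent We now return to the random matrices of Theorem \ref{MainTh}. Fix a polynomial $P$, and put $X_N=P(\bU_N,\bY_N)$ and $x=P(\bu,\by)$. It suffices to prove almost sure convergence for each fixed $P$. Indeed, the norms of the matrices in $\bY_N$ are almost surely bounded, so one may restrict to the countably many polynomials with coefficients in $\mathbb Q+i\mathbb Q$.

\medskip
\noindent\emph{The upper bound on the norm.} Replacing $P$ by $P^*P$, we may assume here that $P$ is self-adjoint. Let $d\geq1$ bound its degree, and let $k=\lfloor m_N/d\rfloor$, with $N$ so large that $k\geq1$. Condition on $\bY_N$; this does not change the law of $\bU_N$. The functions $e_i,X_Ne_i,\dots,X_N^ke_i$ all belong to $H_{N,m_N}$. Hence
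$$\mathbb E\big[\|X_N\|^{2k}\,\big|\,\bY_N\big]\leq\mathbb E\big[\Tr X_N^{2k}\,\big|\,\bY_N\big]=\sum_{i=1}^N\|X_N^ke_i\|_{L^2}^2\leq N\,\nu_N(P,\bY_N)^{2k}.$$
By Markov's inequality, for every $\eps>0$,
\begin{equation}\label{Tail}
\mathbb P\Big(\|X_N\|>(1+\eps)\,\nu_N(P,\bY_N)\Big)\leq N(1+\eps)^{-2\lfloor m_N/d\rfloor}.
\end{equation}
The right hand side is summable in $N$, and Lemma \ref{LemLow} applies to almost every realization of the sequence $(\bY_N)$. The Borel--Cantelli lemma therefore gives
\begin{equation}\label{Upper}
\limsup_{N\to\infty}\|X_N\|\leq\|x\|\qquad\text{almost surely.}
\end{equation}

\medskip
\noindent\emph{The convergence of the trace.} This is Voiculescu's theorem, but it also follows from \eqref{Upper}. Subtracting a constant from $P$, assume that $\tau[x]=0$. Enlarge the probability space by independent Haar matrices $V_1,\dots,V_r$ of each size $N$, independent of $(\bU_N,\bY_N)$. Enlarge $\cA$, through a reduced free product \cite[Lecture 7]{NS}, by free Haar unitaries $g_1,\dots,g_r$ which are free from $\cA$. The elements $g_jxg_j^*$ are centered, and they are free by the definition of freeness. Apply \eqref{Upper} with $p+r$ Haar matrices, and then Proposition \ref{PropSum}. Almost surely,
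$$\limsup_{N\to\infty}\big|\tau_N[X_N]\big|\leq\limsup_{N\to\infty}\Big\|\frac1r\sum_{j=1}^rV_jX_NV_j^*\Big\|\leq\Big\|\frac1r\sum_{j=1}^rg_jxg_j^*\Big\|\leq\frac{2\|x\|}{\sqrt r}.$$
As $r$ is arbitrary, $\tau_N[X_N]\to\tau[x]$ almost surely.

\medskip
\noindent\emph{The lower bound on the norm.} By the convergence of traces, almost surely, for every $k$,
$$\liminf_{N\to\infty}\|X_N\|\geq\lim_{N\to\infty}\tau_N\big[(X_N^*X_N)^k\big]^{1/2k}=\tau\big[(x^*x)^k\big]^{1/2k}.$$
The last quantity tends to $\|x\|$ as $k\to\infty$. Theorem \ref{MainTh} is proved.\qed

\section{Proof of Theorem \ref{ThOSp}}\label{sec:OSp}

\noindent Only Lemma \ref{LemApprox} has to be adapted. Let $\Omega$ be the identity matrix in the orthogonal case and the standard symplectic matrix in the other, so that $\Omega^{-1}=\Omega^{\mathsf T}=\eta\Omega$ with $\eta=\pm1$. Put $X^\sigma=\Omega X^{\mathsf T}\Omega^{-1}$. The group is $G=\{U\in\mathcal U(N):U^\sigma=U^*\}$. Define $D_\alpha(X)$ and $J_\alpha$ as before, on $G^p$, from the one-parameter subgroups $e^{t(X-X^\sigma)}$ of $G$. Then $J_\alpha$ is still self-adjoint, and \eqref{Deriv} holds with $X-X^\sigma$ in the right hand sides.

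The map $\sigma$ commutes with conjugation by $G$, and $\sum_{i,j}E_{ji}(E_{ij}-E_{ij}^\sigma)=N-\eta$. So the proof of \eqref{A1} gives
$$J_\alpha U_\alpha+U_\alpha J_{-\alpha}=(1-\eta/N)\,U_\alpha.$$

Next, $D_\alpha(E_{ij})$ acts as $E_{ji}-\Omega E_{ij}\Omega^{-1}$ on a row leg with label $\alpha$, and as $\Omega E_{ji}\Omega^{-1}-E_{ij}$ on a column leg with label $\alpha$. In both cases $T_\ell=\Pi_\ell+R_\ell$, where $\|R_\ell\|=1/N$ and $\Pi_\ell$ is the row leg projection of Step 1, conjugated by a unitary acting on the leg $\ell$ alone. As in Step 1, $\Pi_\ell Y\Pi_\ell=\tau_N[Y]\Pi_\ell$, and $\|\Pi_\ell Y\Pi_{\ell'}\|\leq\|Y\|/N$ for $\ell\neq\ell'$. Hence \eqref{TwoLegs} and \eqref{A2} hold with the constant $5$ instead of $2$. The limiting relations \eqref{P1} and \eqref{P2} are unchanged, and so is the rest of the proof, with $V_1,\dots,V_r$ taken in $G$.\qed

\section{Proof of Corollary \ref{CorSpec}}\label{sec:cor}

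\noindent The norms of $P(\bU_N,\bY_N)$ and $P(\bu,\by)$ are bounded by a deterministic constant $M$. By Weierstrass's theorem, there is a real polynomial $h$ with $|h|\leq1$ on $\mathrm{Sp}\,P(\bu,\by)$, and $h\geq5$ at the points of $[-M,M]$ at distance at least $\eps$ from this set. If the inclusion fails, then $\|h(P(\bU_N,\bY_N))\|\geq5$. But $\nu_N(h(P),\bY_N)\leq2$ for large $N$, by Lemma \ref{LemLow}. The result follows from \eqref{Tail}, applied to $h(P)$ with the factor $1+\eps$ taken equal to $2$.\qed

\section{Appendix: The norm of a sum of free variables}

\noindent The following is a weak form of an inequality of Voiculescu \cite{VOI2}. It was used only for the convergence of traces. We give the standard argument.

\begin{Prop}[The norm of a sum of free centered variables]\label{PropSum}
If $x_1,\dots,x_r$ are free centered elements of a $\mathcal C^*$-probability space, then $\|x_1+\dots+x_r\|\leq2\sqrt r\,\max_j\|x_j\|$.
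\end{Prop}

\begin{proof}
Let $\cA_j$ be the unital $*$-algebra generated by $x_j$. We compute norms on the $\|\cdot\|_2$-completion of the algebra generated by all the $\cA_j$. By freeness, this space is the orthogonal sum $\mathbb C1\oplus L_1\oplus\dots\oplus L_r$, where $L_j$ is the closed span of the alternating products of centered elements whose first factor lies in $\cA_j$. Let $Q_j$ be the projection onto $L_j$. Since $x_j$ maps $L_j^\perp$ into $L_j$,
$$\sum_jx_j=\sum_jx_jQ_j+\sum_jQ_jx_j(1-Q_j).$$
By \eqref{RowCol}, each sum on the right has norm at most $\sqrt r\max_j\|x_j\|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AUS} T. Austin. Annealed almost periodic entropy. Preprint, 2025.

\bibitem{BBH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.}, 234:419--487, 2023.

\bibitem{BKN} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982.

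\bibitem{BC} C. Bordenave and B. Collins. Norm of matrix-valued polynomials in random unitaries and permutations. arXiv:2304.05714.

\bibitem{CC} M. Caspers and E. Chen. Strongly convergent matrix models for $q$-Gaussian algebras. arXiv:2607.15100.

\bibitem{CGH} C.-F. Chen, J. Garza-Vargas and R. van Handel. A new approach to strong convergence II. The classical ensembles. arXiv:2412.00593.

\bibitem{CM} B. Collins and C. Male. The strong asymptotic freeness of Haar and deterministic matrices. \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 47:147--163, 2014. arXiv:1105.4345.

\bibitem{GK} D. Gao and S. Kunnawalkam Elayavalli. Toeplitz exactness for strong convergence. arXiv:2604.14106.

\bibitem{HAA} U. Haagerup. An example of a non nuclear $C^*$-algebra, which has the metric approximation property. \emph{Invent. Math.}, 50:279--293, 1979.

\bibitem{HT} U. Haagerup and S. Thorbj\o rnsen. A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group. \emph{Ann. of Math. (2)}, 162:711--775, 2005.

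\bibitem{MH} F. Ma and H.-Y. Huang. How to construct random unitaries. arXiv:2410.10116.

\bibitem{MS} M. Magee and M. de la Salle. Strong asymptotic freeness of Haar unitaries in quasi-exponential dimensional representations. arXiv:2409.03626.

\bibitem{MAL} C. Male. The norm of polynomials in large random and deterministic matrices. With an appendix by D. Shlyakhtenko. \emph{Probab. Theory Related Fields}, 154:477--532, 2012.

\bibitem{NS} A. Nica and R. Speicher. \emph{Lectures on the combinatorics of free probability}. Cambridge University Press, 2006.

\bibitem{PAR} F. Parraud. On the operator norm of non-commutative polynomials in deterministic matrices and iid Haar unitary matrices. \emph{Probab. Theory Related Fields}, 182:751--806, 2022.

\bibitem{PIS} G. Pisier. Strong convergence for reduced free products. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 19, 2016. arXiv:1203.3186.

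\bibitem{POW} R. T. Powers. Simplicity of the $C^*$-algebra associated with the free group on two generators. \emph{Duke Math. J.}, 42:151--156, 1975.

\bibitem{RX} \'E. Ricard and Q. Xu. Khintchine type inequalities for reduced free products and applications. \emph{J. Reine Angew. Math.}, 599:27--59, 2006.

\bibitem{SHL} D. Shlyakhtenko. Failure of strong convergence of matrices with fermionic entries. arXiv:2606.28648.

\bibitem{SPI} J. Spielberg. Free-product groups, Cuntz--Krieger algebras, and covariant maps. \emph{Internat. J. Math.}, 2:457--476, 1991.

\bibitem{VH} R. van Handel. The strong convergence phenomenon. arXiv:2507.00346.

\bibitem{VOI1} D. Voiculescu. The analogues of entropy and of Fisher's information measure in free probability theory V. \emph{Invent. Math.}, 132:189--227, 1998.

\bibitem{VOI2} D. Voiculescu. A strengthened asymptotic freeness result for random matrices with applications to free entropy. \emph{Internat. Math. Res. Notices}, (1):41--63, 1998.

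\bibitem{ZJVM} Y. Zhang, H. C. Ji, R. Venkataramanan and M. Mondelli. Optimal estimation in orthogonally invariant generalized linear models: spectral initialization and approximate message passing. arXiv:2602.09240.

\end{thebibliography}
\end{document}
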